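\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{definition}[defn]{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^{3}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{A Random Closed 3-Manifold Has\\ a Positive Spun Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}
This paper shows that the standard way of proving a closed 3-manifold hyperbolic applies to almost every closed 3-manifold, in the sense of Dunfield and Thurston~\cite{DT}. The method is due to Moser~\cite{Mos} and was put into interval arithmetic in~\cite{HIKMOT}. One removes a link, ideally triangulates its complement, and verifies that Thurston's consistency and surgery equations have a solution with every shape in the upper half plane. Other verified computations, such as that of the length spectrum~\cite{GHHT}, start from the same data. No amount of numerical precision helps unless such a solution exists, so the reach of the method is a question of geometry. For cusped manifolds Ge~\cite{Ge} has recently proved that a suitable triangulation always exists. For closed manifolds the required object is the following. All our manifolds are oriented.

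\begin{definition}
Let $\gamma$ be a simple closed geodesic, or a geodesic link, in a closed hyperbolic 3-manifold $N$. A \textbf{positive spun triangulation} of $N$ about $\gamma$ is a finite ideal triangulation of $N-\gamma$ by positively oriented ideal hyperbolic tetrahedra, which glue to give a metric whose completion is $N$.
\end{definition}

It is not known whether every $N$ has one. By Ge's theorem and continuity, the sufficiently long Dehn fillings of a \emph{fixed} cusped manifold do. However, ``sufficiently long'' then depends on the whole manifold, because a nearly flat tetrahedron anywhere in it may turn over. That argument gives no information about a random manifold, whose volume is large.

The cusped case begins with the Epstein--Penner decomposition~\cite{EP}, which is dual to the Voronoi diagram of an invariant family of horoballs. The vertices of a spun triangulation are loxodromic fixed points, and these carry no invariant horoballs. We therefore let the size of a horoball depend on the point from which it is measured. Section~\ref{tet}, ``Identifying the Tetrahedra,'' shows that this still produces a positive triangulation, provided essentially that the sizes are locally constant wherever four or more horoballs tie. In Section~\ref{test}, ``How to Test for a Triangulation,'' all of the variation is confined to two thin strips. The result is a sufficient condition that involves only a compact piece of the manifold. The rest of the manifold may be arbitrarily large and its Voronoi diagram arbitrarily degenerate. We then find one piece that passes the test and that occurs in almost every manifold. This gives our main result.

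\begin{theorem} \label{main}
Let $S$ be a closed surface of genus at least $2$. Let $\nu$ be a probability measure on its mapping class group whose support is a finite symmetric generating set, and let $f_n$ be the product of $n$ independent samples from $\nu$. Let $N(f_n)$ be either the manifold with Heegaard gluing map $f_n$ or the mapping torus of $f_n$. With probability tending to $1$ as $n\to\infty$, the manifold $N(f_n)$ is hyperbolic and has a positive spun triangulation about a single simple closed geodesic. Every sufficiently accurate approximation to the shapes of this triangulation passes Moser's test.
\end{theorem}

Hyperbolicity was proved by Maher~\cite{Mah1,Mah2}. What is new is the triangulation.

The final section, ``Examples,'' constructs the piece, proves a Dehn filling theorem that is uniform over all manifolds containing it, and deduces Theorem~\ref{main}. Earlier geometric triangulations of families of fillings, such as those of Gu\'eritaud--Schleimer~\cite{GS} and Ham--Purcell~\cite{HP}, concern long fillings of a fixed manifold. Luo, Tillmann and Yang~\cite{LTY} solve the gluing equations for every closed hyperbolic manifold, but without positivity, and Goerner~\cite{Goe} avoids the question by using finite vertices. In the negative direction, the veering triangulation of a random mapping class is not geometric~\cite{FTW}. Futer, Purcell and Schleimer~\cite{FPS2} show that the manifold Vol3 has no positive spun triangulation about its shortest or second shortest geodesics, and they conjecture the same for all of its geodesics. We do not settle that conjecture. We do show that in every closed hyperbolic 3-manifold all but an exponentially small proportion of the geodesics fail, so the geodesic in Theorem~\ref{main} has to be chosen with care. We give no bound on the number of tetrahedra or on the precision needed.

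\section{Identifying the Tetrahedra} \label{tet}
Let $N=\Hy/\Gamma$ be closed and let $\gamma$ be an oriented simple closed geodesic in $N$. Write $\tilde\gamma$ for its preimage in $\Hy$, $\Xi$ for the set of forward endpoints of its lifts, and $\gamma_\xi$ for the lift ending at $\xi\in\Xi$. Since $\Gamma$ is discrete and torsion free, distinct lifts have no endpoint in common, and only the identity of $\Gamma$ fixes two points of $\Xi$.

We write points of upper half space as $(z,t)\in\C\times\R_{+}$. A \emph{horofunction at $\xi$} is a function that becomes a positive multiple of $1/t$ when $\xi$ is placed at $\infty$. In the Klein ball it is a positive multiple of $(1-\xi\cdot x)/\sqrt{1-|x|^2}$.

\subsection{Distance Systems}
A \emph{distance system} is a family of continuous functions $F_\xi:\Hy\to[0,\infty)$, for $\xi\in\Xi$, such that
\[
F_{g\xi}\circ g=F_\xi \quad (g\in\Gamma),\qquad F_\xi(x)\to\infty \ \text{ as }\ \dist(x,\gamma_\xi)\to\infty .
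\]
On a compact set only finitely many $F_\xi$ take values below a given bound. Hence $F=\min_\xi F_\xi$ is continuous, and it is bounded because it is $\Gamma$-invariant. The set
\[
I(x)=\{\xi\in\Xi : F_\xi(x)=F(x)\}
\]
is finite, and $I(x')\subset I(x)$ for all $x'$ near $x$.

\begin{definition}
A point $x$ is \textbf{exact} if, for every $\xi\in I(x)$, the function $F_\xi$ agrees near $x$ with a horofunction at $\xi$. It is \textbf{transverse} if $I(x)$ has exactly three elements $\xi_0,\xi_1,\xi_2$, their functions are smooth near $x$, and
\[
V=\nabla(F_{\xi_1}-F_{\xi_0})\times\nabla(F_{\xi_2}-F_{\xi_0})
\]
is nonzero at $x$. The system is \textbf{admissible} if every $x$ with $|I(x)|\geq 3$ is exact or transverse.
\end{definition}

Fix an admissible system. If $x$ is exact, then in the Klein ball centered at $x$ we have, for all $x'$ near $x=0$,
\begin{equation} \label{local}
I(x')=\{\xi\in I(x) : \xi\cdot x' \text{ is maximal}\}.
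\end{equation}
Call $x$ a \emph{center} if $I(x)$ does not lie on a circle, and then let $P(x)$ be the convex hull of $I(x)$. It is an ideal polyhedron with nonempty interior. A center has $|I(x)|\geq4$, so it is exact. The set of centers is closed, and it is discrete by~(\ref{local}). So the centers form finitely many $\Gamma$-orbits.

\subsection{The Polyhedra Fill Space Once}
For any $x\in\Hy$, let $Q(x)$ be the convex hull of $x$ and the points $\xi$ with $F_\xi(x)\leq F(x)+1$.

\begin{lemma} \label{finite}
If $K\subset\Hy-\tilde\gamma$ is compact, then $\{x : Q(x)\cap K\neq\emptyset\}$ is bounded.
\end{lemma}

\emph{Proof.} Choose a compact set $D$ with $\Gamma D=\Hy$. All the sets $Q(x)$ with $x\in D$ lie in the convex hull $Q$ of $D$ and finitely many points $\xi_i\in\Xi$. A sequence in $Q\cap\Hy$ that leaves every compact set subconverges to some $\xi_i$. With $\xi_i$ at $\infty$, the coordinate $z$ is bounded on $Q$, so the distance from this subsequence to $\gamma_{\xi_i}$ tends to $0$. Thus the part of $Q\cap\Hy$ at distance at least $\dist(K,\tilde\gamma)$ from $\tilde\gamma$ is compact. It follows that $gQ$ meets $K$ for only finitely many $g\in\Gamma$. \done

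Call $y\in\Hy-\tilde\gamma$ \emph{generic} if it lies on none of the countably many planes spanned by three points of $\Xi$.

\begin{lemma} \label{degree}
A generic point $y$ lies in $P(x)$ for exactly one center $x$.
\end{lemma}

\emph{Proof.} For $0<\epsilon<1$ define a continuous map from $\Hy$ to the closed Klein ball by
\[
\Phi(x)=\frac{\sum_\xi m_\xi(x)\,\xi}{\sum_\xi m_\xi(x)},\qquad m_\xi=\max(0,\ \epsilon+F-F_\xi).
\]
By Lemma~\ref{finite} there is a closed ball $B$ about $y$ such that $y\notin Q(x)$ unless $x$ is interior to $B$. The segment from $x$ to $\Phi(x)$ lies in $Q(x)$, so it misses $y$ for $x\in\partial B$. Therefore $\Phi|_B$ has degree $1$ at $y$.

Let $x_1,\ldots,x_k$ be the centers with $y\in P(x_j)$, and choose small disjoint balls $B_j\subset B$ about them. Because $y$ is generic, it is interior to each $P(x_j)$, and it is outside the convex hull of $I(x)$ for every other $x$. If $x'$ is close to $x$ and $\epsilon$ is small, then $m_\xi(x')>0$ only for $\xi\in I(x)$. By compactness, for small $\epsilon$ the map $\Phi|_B$ takes the value $y$ only in the interiors of the $B_j$.

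Now use the Klein ball centered at $x_j$. This change of coordinates preserves convex hulls and degrees. Since $y$ is interior to $P(x_j)$, Equation~(\ref{local}) gives $(\xi-y)\cdot x>0$ for all $x\in\partial B_j$ and $\xi\in I(x)$. For small $\epsilon$ the same holds whenever $m_\xi(x)>0$. Hence $(\Phi(x)-y)\cdot x>0$ on $\partial B_j$, and $\Phi|_{B_j}$ has degree $1$ at $y$. Adding degrees gives $k=1$. \done

\subsection{The Faces Match}
\begin{lemma} \label{faces}
Every two-dimensional face of a polyhedron $P(x)$ is also a face of a polyhedron $P(x')$ lying on its other side.
\end{lemma}

\emph{Proof.} Let $J$ be the vertex set of the face and put $E=\{y : I(y)=J\}$. Choose distinct $\xi_0,\xi_1,\xi_2\in J$ and form the field $V$. Every point of $E$ is transverse or exact. Near a transverse point, $E$ is a smooth curve tangent to $V$. Near an exact point, in the Klein ball centered there, Equation~(\ref{local}) shows that $E$ is the line perpendicular to the plane of $J$. At that point $V$ is a positive multiple of
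\[
n=(\xi_1-\xi_0)\times(\xi_2-\xi_0)\neq0 .
\]
So $E$ is a 1-manifold oriented by $V$.

If $y\in\overline E-E$, then $I(y)$ strictly contains $J$, so $y$ is exact. By~(\ref{local}), $J$ is the subset of $I(y)$ on which some linear function is maximal. Thus $y$ is a center and $J$ spans a face of $P(y)$. Conversely, at any center with this face, $E$ is locally the open ray in the direction of the outward normal of the face, and $V$ is again a positive multiple of $n$. Hence $\overline E$ is a 1-manifold whose boundary consists of these centers. It is compact, since it stays within a bounded distance of both $\gamma_{\xi_0}$ and $\gamma_{\xi_1}$.

Let $x'$ be the other end of the arc that starts at $x$. The field $V$ points into the arc at one end and out of it at the other. So $n$ is the outward normal for one of $P(x),P(x')$ and the inward normal for the other. The side of the plane to which $n$ points depends only on the ordered triple $(\xi_0,\xi_1,\xi_2)$ and the orientation of $\Hy$. Therefore the two polyhedra lie on opposite sides. \done

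To pass from polyhedra to tetrahedra we use the following result.

\begin{theorem}[Ge {\cite[Theorem 5.2]{Ge}}] \label{ge}
Suppose the faces of finitely many convex three-dimensional polyhedra are paired by projective maps. Then the polyhedra can be subdivided into tetrahedra, without new vertices, so that the subdivisions agree on paired faces.
\end{theorem}

\begin{prop} \label{system}
If $(N,\gamma)$ has an admissible distance system, then $N$ has a positive spun triangulation about $\gamma$.
\end{prop}

\emph{Proof.} By Lemma~\ref{degree} the polyhedra $P(x)$ have disjoint interiors and dense union. By Lemma~\ref{finite} they are locally finite in $\Hy-\tilde\gamma$, so they cover it.

By Lemma~\ref{faces}, an interior point of a face has a neighborhood covered by the two polyhedra sharing that face. A given geodesic is an edge of only finitely many polyhedra, since there are finitely many orbits and only the identity fixes both of its ends. By Lemma~\ref{faces} these polyhedra close up around the edge, so they cover a neighborhood of each of its points. In both cases no further polyhedron enters the neighborhood. So the polyhedra meet face to face, and every point of a polyhedron has a neighborhood meeting only finitely many of them.

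Let $\xi\in\Xi$, let $P$ be a polyhedron with vertex $\xi$, and let $g\in\Gamma$ translate along $\gamma_\xi$ towards $\xi$. The distinct polyhedra $g^{-k}P$ accumulate at every point of $\gamma_\xi$. By the previous paragraph, no polyhedron meets $\gamma_\xi$.

Stabilizers of polyhedra and of faces are finite, hence trivial. So $N-\gamma$ is obtained from finitely many convex ideal polyhedra by pairing faces isometrically. Isometries are projective in the Klein ball, and Theorem~\ref{ge} subdivides the polyhedra compatibly into ideal tetrahedra with nonempty interior. The completion of $N-\gamma$ is $N$. \done

The shapes of a positive spun triangulation satisfy the consistency equations, and the surgery equation for the suitably oriented meridian of $\gamma$~\cite{Thu,FPS2}. Choi~\cite{Choi} proved that the derivative of this system, with its redundant consistency equation removed, is invertible at a positive solution. As an approximation tends to the solution, its error tends to $0$, while the inverse derivative and the Lipschitz ratio used in~\cite{Mos} stay bounded. So every sufficiently accurate approximation passes Moser's test, and only the existence statement of Theorem~\ref{main} remains.

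\section{How to Test for a Triangulation} \label{test}
Let $X=\Hy/\Gamma$ be any complete hyperbolic 3-manifold with a rank two cusp. Its volume may be infinite and $\Gamma$ need not be finitely generated. Place the cusp at $\infty$, and let $\Lambda\subset\C$ be the lattice of translations that stabilizes it. For $\xi=g\infty$ with $g\in\Gamma$, put $h_\xi=(1/t)\circ g^{-1}$. If $\xi\neq\infty$ and the horoball $\{h_\xi\leq1\}$ has Euclidean diameter $\delta$, then
\begin{equation} \label{horo}
h_\xi(z,t)=\frac{|z-\xi|^2+t^2}{\delta\,t}.
\end{equation}
Let $I_X(x)$ be the finite set of those $\xi\in\Gamma\infty$ for which $h_\xi(x)$ is least. Other cusps of $X$ are ignored.

\begin{definition}
A point $z\in\C$ is \textbf{regular} if, for some $t$, the set $I_X(z,t)$ contains $\infty$ and has either two or three elements. The cusp is \textbf{clear} if the regular points of the torus $\C/\Lambda$ contain closed curves that span $H_1(\C/\Lambda;\R)$.
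\end{definition}

By~(\ref{horo}), $h_\xi/h_\infty$ is strictly increasing in $t$. So over each $z$ there is at most one point where $\infty$ and another point both belong to $I_X$. We call it the \emph{cut point}; it lies on the boundary of the Ford domain. Above it $I_X=\{\infty\}$, and below it $\infty\notin I_X$. It follows that the set of regular points is open.

We say that $N_n=\Hy/\Gamma_n$ \emph{converges geometrically} to $X$ if every element of $\Gamma$ is a limit of elements $g_n\in\Gamma_n$, and every accumulation point of a sequence $g_n\in\Gamma_n$ lies in $\Gamma$. This is equivalent to convergence of the manifolds with base frames~\cite[Chapter E]{BP}. Because $\Gamma$ is discrete, a sequence $g_n\in\Gamma_n$ tending to the identity is eventually the identity.

\begin{theorem} \label{criterion}
Suppose closed hyperbolic 3-manifolds $N_n$ converge geometrically to a manifold $X$ with a clear cusp. Then for all large $n$, the manifold $N_n$ has a positive spun triangulation about a simple closed geodesic.
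\end{theorem}

The proof occupies the rest of this section.

\subsection{Locate the Geodesic}
We set up the familiar picture of cyclic groups converging to a cusp group~\cite{Thu,JM}. Let $\alpha,\beta$ be a basis of $\Lambda$, and let $a_n,b_n\in\Gamma_n$ converge to the corresponding translations. Their commutator tends to the identity, so for large $n$ they are commuting loxodromics. Both ends of their common axis tend to $\infty$. After conjugating by elements that tend to the identity, the ends are $\infty$ and $z_n\in\C$, with $z_n\to\infty$. Let $\gamma$ be the image of this axis in $N_n$, oriented towards $\infty$. We use the notation of Section~\ref{tet}, and often omit the index $n$.

Define
\[
\pi_n(\zeta)=z_n\big(1-e^{-\zeta/z_n}\big),\qquad g_{n,w}(z)=z_n+e^{-w/z_n}(z-z_n).
\]
Then $\pi_n:\C\to\C-\{z_n\}$ is a covering and $g_{n,w}(\pi_n(\zeta))=\pi_n(\zeta+w)$. As $n\to\infty$, the map $\pi_n$ tends to the identity on compact sets, and $g_{n,w}$ tends to translation by $w$, uniformly for bounded $w$. The set
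\[
\Lambda_n=\{w : g_{n,w}\in\Gamma_n\}
\]
is a lattice containing $2\pi i z_n$, and it maps onto the stabilizer of $\infty$ in $\Gamma_n$. Evaluating at $0$ shows that $a_n=g_{n,\alpha_n}$ and $b_n=g_{n,\beta_n}$ with $\alpha_n\to\alpha$ and $\beta_n\to\beta$.

For large $n$, the pair $\alpha_n,\beta_n$ is a basis of $\Lambda_n$. Otherwise, along a subsequence, there are nonzero $w_n\in\Lambda_n$ whose coordinates with respect to $\alpha_n,\beta_n$ lie in $[-\frac12,\frac12]$. Any limit of the $w_n$ is in $\Lambda$, hence is $0$. Then $g_{n,w_n}$ is eventually the identity, so $w_n\in2\pi iz_n\Z$, which is impossible. Consequently there are real linear maps $L_n$ of $\C$, tending to the identity, with $L_n\Lambda_n=\Lambda$.

\subsection{Define the Functions}
The Poincar\'e dual of a closed curve on a torus is represented by a closed 1-form supported in any given neighborhood of the curve. Since the cusp is clear, the class of $dz$ is represented by a smooth closed complex 1-form on $\C/\Lambda$ whose support consists of regular points. Let $Z\subset\C$ be the preimage of this support. Integrating the form gives a smooth map $p:\C\to\C$ that is locally constant off $Z$ and satisfies $p(z+w)=p(z)+w$ for $w\in\Lambda$.

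Put
\[
\lambda_n(\zeta)=-\re(\zeta/z_n)=\log\frac{|\pi_n(\zeta)-z_n|}{|z_n|},\qquad
\phi_n=\lambda_n\circ L_n^{-1}\circ p\circ L_n .
\]
Then $\phi_n(\zeta+w)=\phi_n(\zeta)+\lambda_n(w)$ for $w\in\Lambda_n$. Also $\lambda_n(2\pi iz_n)=0$, and $g_{n,w}$ multiplies $t$ by $e^{\lambda_n(w)}$. Therefore
\[
F_\infty(\pi_n(\zeta),t)=e^{\phi_n(\zeta)}/t,\qquad F_\infty(z_n,t)=0
\]
is well defined and invariant under the stabilizer of $\infty$. For $g\in\Gamma_n$ set $F_{g\infty}=F_\infty\circ g^{-1}$. These functions have four properties.
\begin{description}
\item[(a)] $F_\xi(x)=(1+o(1))\,|z_n|^{-1}\sinh\dist(x,\gamma_\xi)$, uniformly in $x$ and $\xi$.
\item[(b)] $F_\infty\to1/t$ in $C^1$ on compact subsets of $\Hy$.
\item[(c)] $F_\infty$ agrees with a horofunction at $\infty$ near $(\pi_n(\zeta),t)$, unless $L_n\zeta\in Z$.
\item[(d)] There is $\delta_0>0$ such that, for all large $n$, the sets $\{F_\xi\leq\delta_0\}$ are pairwise disjoint.
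\end{description}
For (a), note that $\sinh\dist((z,t),\gamma_\infty)=|z-z_n|/t$. Moreover $\phi_n-\lambda_n\to0$ uniformly, since $p(z)-z$ is bounded and the linear function $\lambda_n$ has norm $1/|z_n|$. The same bound on $\lambda_n$ gives (b), and (c) holds because $p$ is locally constant off $Z$.

For (d), the screw motion $a_n$ moves a point $x$ by at most
\[
|\alpha_n/z_n|\cosh\dist(x,\gamma_\infty)\leq|\alpha_n|\,\big(|z_n|^{-1}+2F_\infty(x)\big).
\]
If $F_\infty(x)\leq\delta_0$, with $\delta_0$ small and $n$ large, this is less than the Margulis constant. Loxodromics of $\Gamma_n$ with different axes cannot both move $x$ so little, and (d) follows.

By (d), $\gamma$ is simple. By (a), the functions form a distance system.

\subsection{Check Admissibility}
Suppose that, for infinitely many $n$, there is a point $x_n$ with $|I(x_n)|\geq3$ that is neither exact nor transverse. We pass to subsequences freely. By (d), $F(x_n)>\delta_0$. After translating by $\Gamma_n$, we may assume that $\infty\in I(x_n)$ and that $F_\infty$ is not a horofunction at $\infty$ near $x_n$. By (c),
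\[
x_n=(\pi_n(\zeta_n),t_n),\qquad L_n\zeta_n\in Z .
\]
Translating by $\Lambda_n$, we may assume that $\zeta_n\to z\in Z$. So $z$ is regular and $\phi_n(\zeta_n)\to0$.

\begin{description}
\item[Step 1: the points $x_n$ converge.]
Since $F_\infty(x_n)>\delta_0$, the heights $t_n$ are bounded above. Choose $(z,t_0)$ below the cut point over $z$. There are $g\in\Gamma$ and $\kappa>0$ with $h_{g\infty}(z,t_0)<(1-\kappa)/t_0$. Let $g_n\in\Gamma_n$ tend to $g$, and put $\eta_n=g_n\infty$. By (a) and (b),
\[
|z_n|^{-1}\cosh\dist\big((\pi_n(\zeta_n),t_0),\gamma_{\eta_n}\big)\to h_{g\infty}(z,t_0).
\]
Moving vertically down to a height $t\leq t_0$ multiplies this hyperbolic cosine by at most $t_0/t$. So for large $n$, and all $t\leq t_0$,
\[
F_{\eta_n}(\pi_n(\zeta_n),t)<(1-\kappa)/t<F_\infty(\pi_n(\zeta_n),t).
\]
Since $\infty\in I(x_n)$, we get $t_n>t_0$. Thus we may assume that $x_n\to x=(z,t)\in\Hy$.

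\item[Step 2: the nearest points converge.]
Let $g_n\infty\in I(x_n)$. Then $F_\infty(g_n^{-1}x_n)=F_\infty(x_n)\to1/t$. Modify $g_n$ by the stabilizer of $\infty$ so that the $\zeta$-coordinate of $g_n^{-1}x_n$ is bounded. Then the height of $g_n^{-1}x_n$ tends to $t$, so these points stay in a compact set, and $g_n$ subconverges to some $g\in\Gamma$. By (b), $F_{g_n\infty}\to h_{g\infty}$ in $C^1$ on compact sets.

Every $h_\xi$ is likewise a limit of functions of our systems. Hence $g\infty\in I_X(x)$. Two sequences of distinct elements of $I(x_n)$ have distinct limits, since otherwise both functions would eventually be below $\delta_0$ at a common point, contrary to (d).

\item[Step 3: conclusion.]
By Step 2, $I_X(x)$ contains $\infty$ and has at least three elements, so $x$ is the cut point over $z$. Since $z$ is regular, $|I_X(x)|=3$. By Step 2 again, $|I(x_n)|=3$ for large $n$. The gradients at $x$ of the three limiting horofunctions are distinct vectors of the same length, so their tips are not collinear. By $C^1$ convergence, $x_n$ is transverse for large $n$. This is a contradiction.
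\end{description}
The system is therefore admissible for large $n$, and Proposition~\ref{system} completes the proof of Theorem~\ref{criterion}. \done

\section{Examples} \label{ex}
Fix the closed surface $S$. We build a rigid block containing a cusp that is clear no matter what is attached to the block. Gluing pieces along pairs of pants in this way goes back to Agol~\cite{Agol}. Feller, Sisto and Viaggi~\cite{FSV} used such gluings, followed by Dehn filling, to construct the hyperbolic metric of a random Heegaard splitting.

We need two cases of Thurston's hyperbolization theorem for pared manifolds~\cite{Mor,KMS}. Each of the following has a unique complete finite volume hyperbolic metric whose boundary consists of totally geodesic thrice punctured spheres.
\begin{enumerate}
\item The product $\Sigma\times[0,1]$, for $\Sigma$ equal to $S$ or to a once punctured torus, with a pants decomposition removed from each of $\Sigma\times0$ and $\Sigma\times1$. The two decompositions must have no curve in common.
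\item A handlebody with a pants decomposition removed from its boundary. Each curve must be at distance at least $3$, in the curve complex, from the set of curves that bound discs.
\end{enumerate}
Thrice punctured spheres are rigid, so such pieces can be glued isometrically.

\subsection{The Block}
Let $T\subset S$ be a one-holed torus with boundary $d$. Let $R$ consist of $d$ and a pants decomposition of $S-T$. Choose curves $c_{-2},c_{-1},c_0,c_1,c_2,c_3$ in $T$ whose consecutive intersection numbers are
\[
2,\quad1,\quad1,\quad2,\quad1 .
\]
Let $r$ be $2$ or $3$; the choice is made in Lemma~\ref{lattice}. Let $P_-$ be a pants decomposition of $S$ with no curve in common with $R\cup c_{-2}$, and let $P_+$ be one with no curve in common with $R\cup c_r$. We take $P_+$ for $r=3$ to be the image of $P_+$ for $r=2$ under a homeomorphism supported in $T$ that sends $c_2$ to $c_3$.

The \emph{block} $\Bl$ is the complement in $S\times[-3,r+1]$ of the link
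\[
\mathcal L=(P_-\times\{-3\})\ \cup\ (R\times\{0\})\ \cup\bigcup_{j=-2}^{r}(c_j\times\{j\})\ \cup\ (P_+\times\{r+1\}).
\]
It is a union of pieces of the first kind. There is a \emph{torus piece} $W_j$ between $c_j$ and $c_{j+1}$, for $-2\leq j<r$. There are also two \emph{caps}, one between $P_-$ and $R\cup c_{-2}$ and one between $R\cup c_r$ and $P_+$. The caps are glued to each other along the pants outside $T$. So $\Bl$ is hyperbolic with totally geodesic boundary. The curves $c_j$ and $d$ give rank two cusps, which we call by the same names.

We describe the torus pieces in Maskit's coordinates~\cite{KS}. The group of $W_j$ is generated by
\[
A(z)=z+2,\qquad B(z)=\mu+1/z ,
\]
where $A$ represents either chosen one of $c_j,c_{j+1}$. The pair of pants adjacent to that curve has group $\langle A,B^{-1}AB\rangle$ and lifts to the vertical plane over $\R$. The simple geodesic arc in it from the cusp $\infty$ to $d$ lifts to the vertical lines over the odd integers. The element $B$ carries this plane to the vertical plane over $\mu+\R$, where the corresponding lines stand over $\mu+1+2\Z$.

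If the intersection number is $1$, we may take the other curve to be $B$, which has trace $\pm i\mu$. It is parabolic, so $\mu=\pm2i$. If the intersection number is $2$, we may take the other curve to be $A^{-1}B^2$, which has trace $\pm(\mu^2-2\mu+2)$. Since $\mu$ is not real, $\mu=1\pm i\sqrt3$. The signs will not matter.

For $\mu=2i$ the piece consists of one regular ideal octahedron $O$, with vertices
\[
\infty,\qquad \pm1,\qquad \pm1+2i,\qquad i .
\]
The element $A$ pairs the faces $(\infty,-1,-1+2i)$ and $(\infty,1,1+2i)$, and $B$ pairs $(i,-1,1)$ with $(i,-1+2i,1+2i)$. The other four faces form the boundary. The vertices $\infty$ and $i$ belong to the two curves, and the other four belong to $d$. The faces at $i$ lie on hemispheres of radius $1$.

Let $Y=W_{-1}\cup W_0$ and place the cusp $c_0$ at $\infty$. The octahedra of $Y$ at $\infty$ are the translates of $O$ by $2\Z[i]$, and $\Lambda=2\Z+4i\Z$. They contain the horoball $\{t\geq1\}$. From now on, \emph{horoball} means a translate of this one. Each octahedron has just one vertex belonging to $c_0$, so the interior of a horoball meets only the octahedra that have its center as a vertex. In particular the horoballs have disjoint interiors.

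At each $w\in2\Z[i]$ there is a horoball of diameter $1$, as one sees by applying $B^{\pm1}$ and $\Lambda$. Let $e$ be one of the four points $w\pm1$, $w\pm i$. The first two belong to $d$, and the others to $c_1$ and $c_{-1}$. The \emph{view from $e$} is obtained by applying
\[
z\mapsto 2(w-e)/(z-e),
\]
which sends $e,\infty,w$ to $\infty,0,2$.
\begin{itemize}
\item Suppose $e$ belongs to $c_{\pm1}$. For $w=0$ and $e=i$, the octahedron $O$ now stands over the square with corners $\pm1\pm i$, and its $c_0$ vertex is $0$. The curve $c_1$ acts as translation by $2$.
\item Suppose $e$ belongs to $d$. For $w=0$ and $e=1$, the octahedron $O$ now stands over the square with corners $0,1,1+i,i$, which belong to $c_0,d,c_1,d$. The curve $d$ acts as translation by $4$. The pieces $W_0$ and $W_{-1}$ each give a row of unit squares, on opposite sides of $\R$.
\end{itemize}
The other cases are symmetric. So every view has the following property:
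\begin{quote}
$(*)$ The region $\{|\im z|\leq1,\ t\geq1\}$ is covered by octahedra whose $c_0$ vertices lie in $2\Z$. The horoballs centered on $2\Z$ have diameter $2$.
\end{quote}
Let $\Lambda_e=2\Z+\tau_e\Z$ be the lattice generated by $2$ and the translations of the cusp $e$ in this view. Here $\im\tau_e>2$, since $Y$ alone contributes a strip of width $2$.

\begin{lemma} \label{lattice}
For at least one $r\in\{2,3\}$, none of the lattices $\Lambda_e$ is rectangular.
\end{lemma}

\emph{Proof.} The shortest vectors of $\Lambda_e$ are $\pm2$, so it is rectangular only if $\re\tau_e\in2\Z$.

The torus of the cusp $c_1$ consists of one annulus from $W_0$ and one from $W_1$. Use the arcs to $d$ as marks on their boundaries. Crossing an annulus shifts the marks horizontally by $\pm\re\mu$ modulo $2$. The two shifts are $0$ and $1$, so $\re\tau_e$ is odd. The same holds for $c_{-1}$.

For the cusp $d$, mark each pair of pants $T-c_j$ by its two simple arcs from $d$ to $c_j$. In the view from $d$ these marks are spaced $2$ apart. In $W_0$ they are at $2\Z$ on one side and at $1+i+2\Z$ on the other, so crossing an octahedral piece shifts them by $1$. The block for $r=3$ is obtained from the block for $r=2$ by inserting the octahedral piece $W_2$, and the other pieces are unchanged up to isometry. So the two values of $\re\tau_e$ differ by $1$ modulo $2$. \done

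Fix such an $r$.

\begin{prop} \label{clear}
If the interior of $\Bl$ is isometrically embedded in a complete hyperbolic 3-manifold $X$, then the cusp $c_0$ of $X$ is clear.
\end{prop}

\emph{Proof.} Work in the view from $e$. By $(*)$, a horoball whose center $\xi\notin2\Z$ has $|\im\xi|\leq1$ has diameter at most $1$.

We claim that every horoball not centered on $\Lambda_e$ has diameter less than $2$. Regard $Y$ as a single piece. Each lifted piece incident to $e$ is the region between two vertical planes and outside a family of half balls with disjoint interiors. These regions and their half balls fill $\Hy$. The lifts of $Y$ among them are translates of the one in $(*)$, and the claim holds for the horoballs they contain. Any other horoball lies in one of the half balls, so its diameter is at most the radius of that half ball.

If a lifted piece is invariant under translation by $2$, its half balls have radius at most $1$. This covers every piece when $e$ belongs to $c_{\pm1}$. When $e$ belongs to $d$ it covers $Y$ and the torus pieces, because the elliptic involution of $T$ acts isometrically on each of them and turns $d$ half way around. The caps are invariant under translation by $4$, so their half balls have radius at most $2$. A horoball of diameter $2$ in such a half ball would touch the cap. That is impossible, since the horoball lies in a lift of $Y$ and $Y$ is not adjacent to a cap. This proves the claim. Up to translation there are only finitely many horoballs of diameter at least $1$, so those not centered on $\Lambda_e$ have diameter at most some $\delta_1<2$.

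Now consider the points $(1,t)$ with $t\geq1$. By~(\ref{horo}),
\[
h_0(1,t)=h_2(1,t)=\frac{1+t^2}{2t}\leq t .
\]
Any other center $\xi$ gives a larger value. If $|1-\xi|>1$, this is because its diameter is at most $2$. If $|1-\xi|\leq1$, its diameter is at most $1$, so $h_\xi(1,t)\geq t$. Equality with $h_0$ would force $t=1$ and put the point of tangency of two horoballs on a third, contradicting disjointness of interiors. Hence $I_X(1,t)=\{0,2\}$. In the original coordinates these points form the geodesic ray from $(w,1)$ to $e$. So the segment $[w,e)$ consists of regular points.

Next let $\rho$ be the covering radius of $\Lambda_e$. When $t$ is large, $(\rho^2+t^2)/(2t)<t/\delta_1$. Then, by~(\ref{horo}), $I_X(z,t)$ is the set of points of $\Lambda_e$ nearest to $z$. As $\Lambda_e$ is not rectangular, its Voronoi cells are hexagons meeting at most three at a point. The geodesic from $0$ to $z'\in\C$ crosses the vertical wall over the boundary of the cell of $0$, at a height that tends to infinity with $|z'|$. So for large $|z'|$ the set $I_X$ at the crossing point contains $0$ and has two or three elements. In the original coordinates this says that a punctured neighborhood of $e$ consists of regular points.

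The segments $[w,e)$ cover the real and imaginary axes, apart from the points $e$. Making a small detour around each such point gives closed regular curves in the classes $2$ and $4i$, which generate $\Lambda$. \done

\subsection{Uniform Dehn Filling}
The \emph{normalized length} of a slope is its length on a cusp torus scaled to have area $1$. For a slope on each cusp, with normalized lengths $\ell_j$, the \emph{total normalized length} $\ell$ is defined by $\ell^{-2}=\sum_j\ell_j^{-2}$.

We use the filling theorem of Hodgson--Kerckhoff~\cite{HK} and Brock--Bromberg~\cite{BB}, made effective in~\cite{FPS1}. It says that for every $J>1$ and $\epsilon>0$ there is $\ell_0$ with the following property. If $M$ is any finite volume hyperbolic 3-manifold and $\ell\geq\ell_0$, then the filled manifold is hyperbolic, and the $\epsilon$-thick part of $M$ has a $J$-bilipschitz embedding in it.

\begin{theorem} \label{uniform}
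There is a constant $\ell_S$, depending only on the block $\Bl$, with the following property. Let $M$ be any finite volume hyperbolic 3-manifold containing $\Bl$ isometrically. Every filling of all cusps of $M$ with total normalized length at least $\ell_S$ is hyperbolic and has a positive spun triangulation about a simple closed geodesic.
\end{theorem}

\emph{Proof.} Otherwise there are manifolds $M_n\supset\Bl$ and hyperbolic fillings $N_n$, with total normalized length tending to infinity, none of which has such a triangulation. Fix a base frame in the interior of $\Bl$. A subsequence of the $M_n$ converges geometrically to some $X=\Hy/\Gamma$. By the filling theorem, the corresponding $N_n$ converge to $X$ as well.

Let $U\subset\Hy$ be the lift of the interior of $\Bl$ at the base frame, and let $G$ be its group. Neither depends on $n$. If $g\in\Gamma$ and $gU$ meets $U$, then the approximating elements of $\pi_1M_n$ eventually have the same property and so lie in $G$. Hence $g\in G$, and the interior of $\Bl$ embeds in $X$. Proposition~\ref{clear} and Theorem~\ref{criterion} now give a contradiction. \done

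\subsection{Random Manifolds}
Identify $S$ with the boundary of a handlebody, and let $\Di$ be the set of curves that bound discs. In the Heegaard case, $N(f)$ is the manifold whose two disc sets are $\Di$ and $f\Di$. In the other case it is the mapping torus of $f$. Call $f$ \emph{good} if $N(f)$ is hyperbolic and has a positive spun triangulation about a simple closed geodesic.

Let $a_1,\ldots,a_m$ be the curves of $\mathcal L$ in order of increasing level. Let $\psi_k$ be the product, in that order, of the $k^{\mathrm{th}}$ powers of the Dehn twists about them. Given mapping classes $u$ and $v$, place $\mathcal L$ in $N(uv)$ in a copy of $S\times[-3,r+1]$ lying between $u$ and $v$. With suitable signs, $N(u\psi_kv)$ is obtained by surgery on $\mathcal L$. On each component the slope is the meridian plus $k$ times the longitude given by the level surface.

Call the pair $(u,v)$ \emph{separated} in the following circumstances.
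\begin{itemize}
\item In the Heegaard case, $\dist(P_-,u^{-1}\Di)\geq3$ and $\dist(P_+,v\Di)\geq3$ in the curve complex.
\item For mapping tori, $P_+$ and $vu(P_-)$ have no curve in common.
\end{itemize}

\begin{prop} \label{twist}
There is a constant $C$, depending only on the block, such that for every separated pair $(u,v)$ the class $u\psi_kv$ is good for all but at most $C$ integers $k$.
\end{prop}

\emph{Proof.} The manifold $M=N(uv)-\mathcal L$ is the union of $\Bl$ with two handlebody pieces, or with one product piece. Since $(u,v)$ is separated, these pieces are of the kinds listed at the start of this section. So $M$ is hyperbolic of finite volume, has $m$ cusps, and contains $\Bl$ isometrically.

Scale a cusp torus so that its longitude is $1$ and its meridian is $\sigma\in\C-\R$. The square of the normalized length of the surgery slope is
\[
\frac{|\sigma+k|^2}{|\im\sigma|}\geq2\,|k+\re\sigma| .
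\]
Whatever $\sigma$ is, this is at least $m\ell_S^2$ for all but at most $m\ell_S^2+1$ integers $k$. Theorem~\ref{uniform} gives the result with $C=m(m\ell_S^2+1)$. \done

The exceptional values of $k$ depend on $u$ and $v$, which may cancel the twisting. So it is not enough to find one fixed $\psi_k$ in the random word. We average over many values of $k$ instead.

\medskip
\emph{Proof of Theorem~\ref{main}.} Maher~\cite{Mah1} proved that $\dist(\Di,f_n\Di)$ grows linearly with probability tending to $1$. We need only that it tends to infinity in probability.

Fix an integer $q$. Each of $\psi_2,\psi_4,\ldots,\psi_{2q}$ is a product of squares, so it is a word of even length in the support of $\nu$. The support is symmetric, so these words can be padded to a common length $s$. Thus
\[
p_k=\nu^{*s}(\psi_{2k})>0\qquad(k=1,\ldots,q).
\]
In the middle third of the $n$ steps choose $b$ disjoint runs of $s$ consecutive steps, with $b\to\infty$ as $n\to\infty$. The $j^{\mathrm{th}}$ run gives a factorization $f_n=u_jx_jv_j$, where $x_j$ is the product over the run. The three factors are independent.

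If $(u_j,v_j)$ is not separated, then $\dist(\Di,f\Di)$ is below a constant depending only on the block, for $f$ equal to $u_j$, $v_j$ or $v_ju_j$. Each of these is a random walk of at least $n/3$ steps. By Maher's theorem, the probability that $(u_j,v_j)$ is not separated is at most some $\epsilon_n$, independent of $j$, with $\epsilon_n\to0$.

Define
\[
\Theta=\sum_{j=1}^{b}\sum_{k=1}^{q}\frac{\mathbf 1[x_j=\psi_{2k}]}{p_k}.
\]
The inner sums are independent and identically distributed with mean $q$, so $\Theta/(bq)\to1$ in probability. Let $\Theta'$ be the part of the sum coming from those $(j,k)$ for which $u_j\psi_{2k}v_j$ is not good. Since $x_j$ is independent of $(u_j,v_j)$, Proposition~\ref{twist} gives
\[
\mathbb E\,\Theta'=\sum_{j,k}\mathbb P\,[\,u_j\psi_{2k}v_j\text{ is not good}\,]\leq b\,(C+q\epsilon_n).
\]
If $f_n$ is not good, every nonzero term of $\Theta$ belongs to $\Theta'$, so $\Theta'=\Theta$. By Markov's inequality,
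\[
\mathbb P\,[f_n\text{ is not good}]\leq\mathbb P\,[\Theta<bq/2]+\frac{2C}{q}+2\epsilon_n .
\]
The upper limit as $n\to\infty$ is therefore at most $2C/q$. Since $q$ is arbitrary, $f_n$ is good with probability tending to $1$. The statement about Moser's test was proved at the end of Section~\ref{tet}. \done

\subsection{Geodesics That Cannot Be Used}
Theorem~\ref{main} varies the manifold and chooses the geodesic. If we fix the manifold and vary the geodesic, the outcome is the opposite. Recall that the number of primitive closed geodesics of length at most $\ell$ in a closed hyperbolic 3-manifold has exponential growth rate $2$.

\begin{theorem}
For every closed hyperbolic 3-manifold $N$ there is $\theta<2$ such that $N$ has a positive spun triangulation about only $O(e^{\theta\ell})$ of its simple closed geodesics of length at most $\ell$.
\end{theorem}

\emph{Proof.} Cover the unit tangent bundle by finitely many nonempty open sets $U_j$, chosen so small that the following holds. If $U_j$ contains the normal vector at the center of an immersed totally geodesic disc of radius $\frac12$, then every geodesic through $U_j$ crosses the disc.

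A face of a positive spun triangulation about $\gamma$ is an ideal triangle disjoint from $\gamma$. Its inradius is $\frac12\log3>\frac12$. So the orbit of $\gamma$ under the geodesic flow avoids some $U_j$.

The orbits that avoid $U_j$ form a compact invariant set. The flow is expansive, so the growth rate of periodic orbits in this set is at most its topological entropy, and that entropy is attained by an invariant measure~\cite{BW,FH}. The geodesic flow has entropy $2$, and its unique measure of maximal entropy has full support~\cite{FH}. Hence each of these finitely many sets has entropy less than $2$. \done

\end{document}
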